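\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\OC}{OC}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Fitt}{Fitt}

\begin{document}

\title[The osculating cone at an isolated pencil]{A short proof of the Hoff--Mayer theorem on osculating cones to Brill-Noether loci}
\author{Claude}
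\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a canonical curve of genus $2(d-1)$ and let $L$ be a reduced isolated point of $W^1_d(C)$. Hoff and Mayer determined how the osculating cone to $W^0_d(C)$ at $L$ meets the span of a divisor $D\in|L|$. We reprove their theorem by showing that on this span the cone has the equation $1\wedge a\wedge a^2=0$, where $a$ is a function on $D$. The argument is the same for all $D$ and needs no hypothesis on ramification.
\end{abstract}

\maketitle

\section{Introduction}

For a smooth projective curve $C$, the Brill-Noether locus $W^r_d(C)\subset\Pic^d(C)$ parametrizes the line bundles of degree $d$ with more than $r$ independent sections. At a point $L\in W^1_d(C)$, every local equation $F$ of $W^0_d(C)$ vanishes at least twice. In the flat coordinates provided by the group law of the Picard variety, it has an expansion
$$
F\ =\ F_2+F_3+\text{terms of higher order},
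$$
with $F_i$ a form of degree $i$ on $H^1(C,\OO_C)$. All the forms $F_2$ and $F_3$ together define the osculating cone of order $3$, written $\OC_3(W^0_d(C),L)$.

Kempf \cite{Kem86} found that in genus $4$ this cone gives back the canonical curve. Kempf and Schreyer \cite{KS88} went on to recover curves of higher genus from the osculating cone at a double point of the theta divisor. The case of an isolated pencil was settled by Hoff and Mayer \cite{HM}, after Mayer \cite{May} had proved one inclusion for a general divisor of the pencil. Further Torelli-type theorems of this kind are in Hoff's thesis \cite{Hof}. Our purpose is to give a simpler proof of the main theorem of \cite{HM}.

The setting is as follows. The ground field $\kk$ is algebraically closed, with $\operatorname{char}\kk\neq2$. The curve $C$ has genus $g=2(d-1)\geq4$ and is canonically embedded in the space $\PP^{g-1}$ of lines in $H^1(C,\OO_C)$. We write $\overline E$ for the linear span of an effective divisor $E$. We consider $L\in W^1_d(C)$ whose Petri map
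$$
\mu_L\colon H^0(C,L)\otimes H^0(C,\omega_C\otimes L^{-1})\longrightarrow H^0(C,\omega_C)
$$
is bijective. The projectivized tangent cone to $W^0_d(C)$ at $L$ is then a Segre variety $\PP^1\times\PP^{d-2}$, and the fibers of its projection $\pi$ to $\PP^1=|L|$ are the spans $\overline D$ of the divisors $D\in|L|$ (see \cite{Kem73}). This explains the word ``fiber'' below, but plays no role in the proof.

\begin{theorem}\label{main}
Let $C$ be a smooth canonical curve of genus $g=2(d-1)\geq4$ over $\kk$, and let $L\in W^1_d(C)$ have bijective Petri map. For every $D\in|L|$ there is an equality of sets
$$
\overline D\cap\PP(\OC_3(W^0_d(C),L))\ =\bigcup_{D=D_1+D_2}\overline{D_1}\cap\overline{D_2},
$$
where $D_1$ and $D_2$ are nonzero and effective. For a general fiber $\overline D$ of $\pi$, this set has exactly $2^{d-1}-1$ points.
\end{theorem}

This is \cite[Theorem 1.1]{HM}, except that in positive characteristic Hoff and Mayer also assume $C\to\PP^1$ to be tamely ramified.

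Their proof has two parts. First, Kempf's obstruction theory turns membership in the cone into the vanishing of a class in a quotient of $H^1(C,L)$. This uses the cup-product description of the tangent cone, its smoothness, and a normal form for matrices over $\kk[\eps]/(\eps^3)$. Second, the resulting quadratic condition on principal parts is expanded at each point of $D$, in a basis obtained by extracting a root of a local equation of $D$, and is solved recursively in two cases. The extraction of the root is what requires tameness.

We replace the first part by one determinant and the second by factoring a quadratic polynomial. The points of $\overline D$ are represented by elements $a$ of the algebra $A=H^0(D,\OO_D)$. Along an arc in $\Pic^d(C)$ with direction $a$ and parameter $\eps$, the locus $W^0_d(C)$ is cut out by the maximal minors of a matrix with three columns, whose leading terms are
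$$
1,\qquad \eps a,\qquad \tfrac12\eps^2a^2 .
$$
So $a$ gives a point of the cone exactly when it satisfies a quadratic equation in $A$. The two linear factors of this equation give $D_1$ and $D_2$.

Several ingredients are borrowed. Deforming $L$ by the truncated exponential of a principal part along $D$ is Kempf's idea \cite{Kem86}, and the cone is tested along such arcs in \cite{KS88} and \cite{HM}. Presenting $H^1$ by twisting with a divisor is the usual construction of Brill-Noether loci \cite[IV.3]{ACGH}; the point here is to twist with $D$ itself. For algebras of rank three, $1\wedge a\wedge a^2$ is the binary cubic form of Levi and Delone--Faddeev (see \cite[Section 3]{OD}).

In Section \ref{prelim} we express the right-hand side of the theorem in terms of $A$. Section \ref{arcs} contains the definitions and two lemmata on arcs, and Section \ref{proof} computes the determinant.

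\section{Preliminaries and Motivation}\label{prelim}

From now on, $C$ and $L$ are as in Theorem \ref{main} and $D\in|L|$ is arbitrary. The first two lemmata are standard; compare \cite[Sections 2 and 3]{HM}.

\begin{lemma}\label{pencil}
We have $h^0(C,L)=2$ and $H^1(C,L^2)=0$. There is a rational function $t$ with divisor of zeros $D$, and
$$
H^0(C,\OO_C(D))=\langle1,t^{-1}\rangle,\qquad H^0(C,\OO_C(2D))=\langle1,t^{-1},t^{-2}\rangle .
$$
A general member of $|L|$ is reduced.
\end{lemma}

\begin{proof}
Put $n=h^0(C,L)\geq2$. Riemann-Roch and the bijectivity of $\mu_L$ give $n(n+d-3)=2(d-1)$, so $n=2$. Choose a basis $u,v$ of $H^0(C,L)$ such that $u$ has divisor $D$. A common zero of $u$ and $v$ would be a base point of $\omega_C$, as $\mu_L$ is onto. Hence $t=u/v$ has divisor of zeros $D$.

For $\eta\in H^0(C,\omega_C\otimes L^{-2})$, the tensor $u\otimes v\eta-v\otimes u\eta$ lies in $\ker\mu_L$, which forces $\eta=0$. Thus $H^1(C,L^2)=0$ and $h^0(C,L^2)=2d+1-g=3$. The powers of $t$ are linearly independent, so we obtain the two bases.

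Finally, $t\colon C\to\PP^1$ is separable. Otherwise $t=w^p$ with $p=\operatorname{char}\kk$, and $1,w^{-1},w^{-p}$ would be three independent sections of $\OO_C(D)$.
\end{proof}

Let $A=H^0(D,\OO_D)$, a $\kk$-algebra of dimension $d$. Its elements are the rational functions regular along $D$, taken modulo $t$. We identify $A$ with $H^0(C,\OO_C(D)|_D)$ by sending $a$ to the principal part of $a/t$ along $D$. The coboundary map then becomes a linear map
$$
\delta\colon A\longrightarrow H^1(C,\OO_C).
$$
We say that $a$ is \emph{constant on} a subdivisor $E\leq D$ if $a-\lambda$ vanishes on the scheme $E$ for some $\lambda\in\kk$.

\begin{lemma}\label{spans}
The kernel of $\delta$ is $\kk$, and its image is the affine cone over $\overline D$. If $D=D_1+D_2$ with $D_1,D_2$ effective, and $a\in A\setminus\kk$, then the point $[\delta(a)]$ lies in $\overline{D_1}$ if and only if $a$ is constant on $D_2$.
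\end{lemma}

\begin{proof}
The kernel consists of the principal parts of the elements of $H^0(C,\OO_C(D))=\langle1,t^{-1}\rangle$, so it is $\kk$. For $E$ effective, the linear forms vanishing on $\overline E$ are the elements of $H^0(C,\omega_C(-E))$. By Serre duality, the cone over $\overline E$ is the kernel of $H^1(C,\OO_C)\to H^1(C,\OO_C(E))$, which is the image of $H^0(C,\OO_C(E)|_E)$. Apply this to $E=D$ and to $E=D_1$, noting that the poles of $a/t$ along $D$ are bounded by $D_1$ exactly when $a$ vanishes on $D_2$.
\end{proof}

The next lemma shows why the union in Theorem \ref{main} is cut out by cubics, and which cubics to look for.

\begin{lemma}\label{factor}
For $a\in A\setminus\kk$, the following are equivalent.
\begin{enumerate}
\item[(a)] $[\delta(a)]\in\overline{D_1}\cap\overline{D_2}$ for some nonzero effective $D_1,D_2$ with $D=D_1+D_2$.
\item[(b)] $1\wedge a\wedge a^2=0$ in $\bigwedge^3A$.
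\end{enumerate}
\end{lemma}

\begin{proof}
Since $1$ and $a$ are independent and $\kk$ is algebraically closed, (b) says that
\begin{equation}\label{quadratic}
(a-\lambda_1)(a-\lambda_2)=0\quad\text{in }A
\end{equation}
for some $\lambda_1,\lambda_2\in\kk$. If (a) holds, Lemma \ref{spans} gives $\lambda_i$ such that $a-\lambda_i$ vanishes on $D_i$. Orders of vanishing add, so \eqref{quadratic} follows.

Conversely, assume \eqref{quadratic}. Let $D_1$ be the largest subdivisor of $D$ on which $a-\lambda_1$ vanishes, and put $D_2=D-D_1$. At each point of $D_2$ the order of $a-\lambda_1$ equals the multiplicity of $D_1$, so $a-\lambda_2$ vanishes on $D_2$. As $a\notin\kk$, neither $D_i$ equals $D$, hence neither is zero. Now Lemma \ref{spans} gives (a).
\end{proof}

\section{The osculating cone along arcs}\label{arcs}

Put $\Lambda=\kk[\eps]/(\eps^4)$ and $C_\Lambda=C\times\Spec\Lambda$. An \emph{arc} is a morphism $\gamma\colon\Spec\Lambda\to\Pic^d(C)$ sending the closed point to $L$. It is given by a line bundle $M$ on $C_\Lambda$ with $M/\eps M\cong L$.

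\subsection{The ideal of $W^0_d(C)$}

Let $(S,\mfrak)$ be the local ring of $\Pic^d(C)$ at $L$, and let $\mathcal L$ be the Poincar\'e bundle on $C\times\Spec S$. The $S$-module $H^1(\mathcal L)$ is presented by a matrix of size $h^1(L)\times h^0(L)=(d-1)\times2$ with entries in $\mfrak$. By definition, the ideal $I\subset S$ of $W^0_d(C)$ is generated by its $2\times2$ minors (see \cite{Kem83} or \cite[IV.3]{ACGH}). In other words,
$$
I=\Fitt_{d-3}H^1(\mathcal L)\ \subset\ \mfrak^2 .
$$
A Fitting ideal can be computed from any presentation and commutes with base change \cite[Section 20.2]{Eis}. The formation of $H^1$ on a curve also commutes with base change. So for an arc $\gamma$ given by $M$, the ideal $\gamma^*(I)\Lambda$ is generated by the $3\times3$ minors of any presentation
\begin{equation}\label{presentation}
\Lambda^3\longrightarrow\Lambda^d\longrightarrow H^1(M)\longrightarrow0 .
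\end{equation}

\subsection{Flat coordinates}

In Kempf's flat coordinates \cite{Kem86}, the $m$-th power map of the Picard variety, with origin moved to $L$, becomes multiplication by $m$ (see also \cite[Section 3.2]{HM}). We need this only for $m=-1$ and to second order. So let $\sigma$ be the involution $N\mapsto L^2\otimes N^{-1}$ of $\Pic^d(C)$, and let $x_1,\dots,x_g$ be generators of $\mfrak$ with
\begin{equation}\label{flat}
\sigma^*x_i\equiv-x_i\pmod{\mfrak^3}.
\end{equation}
Their differentials serve as linear coordinates on the tangent space $H^1(C,\OO_C)$.

\begin{definition}
For $F\in I$, write $F\equiv F_2(x)+F_3(x)$ modulo $\mfrak^4$, with $F_i$ homogeneous of degree $i$. The \emph{osculating cone} $\OC_3(W^0_d(C),L)\subset H^1(C,\OO_C)$ is the zero scheme of all these forms $F_2$ and $F_3$.
\end{definition}

Coordinates satisfying \eqref{flat} are obtained from arbitrary ones by replacing $x_i$ with $(x_i-\sigma^*x_i)/2$. Since $\sigma$ acts trivially on $\mfrak^2/\mfrak^3$, they are determined modulo $\mfrak^3$ by their differentials, and this determines $F_2$ and $F_3$. Hence the definition agrees with Kempf's and makes sense in every characteristic other than $2$.

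Call an arc $\gamma$ \emph{odd} if the substitution $\eps\mapsto-\eps$ turns $\gamma$ into $\sigma\circ\gamma$.

\begin{lemma}\label{odd}
The tangent vector $b$ of an odd arc $\gamma$ lies in $\OC_3(W^0_d(C),L)$ if and only if $\gamma^*(I)=0$.
\end{lemma}

\begin{proof}
By \eqref{flat}, $\gamma^*x_i$ is an odd function of $\eps$ modulo $\eps^3$, so $\gamma^*x_i\equiv b_i\eps$ modulo $\eps^3$. Therefore $\gamma^*F=F_2(b)\eps^2+F_3(b)\eps^3$ for every $F\in I$.
\end{proof}

\subsection{Lifting sections}

A line bundle without $H^1$ presents no obstructions.

\begin{lemma}\label{lift}
Let $N$ be a line bundle on $C_\Lambda$ with $H^1(N/\eps N)=0$. Then $H^1(N)=0$, and every global section of $N/\eps^jN$ lifts to $N$. Any lifts of a basis of $H^0(N/\eps N)$ generate the $\Lambda$-module $H^0(N)$.
\end{lemma}

\begin{proof}
Each $\eps^jN$ is a successive extension of copies of $N/\eps N$. So $H^1(\eps^jN)=0$, which gives the first two claims. A section of $\eps^jN$ agrees modulo $\eps^{j+1}N$ with $\eps^j$ times a linear combination of the given lifts. The last claim follows by descending induction on $j$.
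\end{proof}

\section{Proof of the main theorem}\label{proof}

Let $a$ be a rational function regular along $D$; we use the same letter for its class in $A$. Put $U=C\setminus\Supp D$, and let $V$ be an open neighbourhood of $\Supp D$ on which $a$ and $t$ are regular. Then $t$ is invertible on $U\cap V$.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmata \ref{spans} and \ref{factor}, the asserted equality follows from
\begin{equation}\label{goal}
\delta(a)\in\OC_3(W^0_d(C),L)\quad\Longleftrightarrow\quad1\wedge a\wedge a^2=0 .
\end{equation}
To prove this, we construct an odd arc in the direction $\delta(a)$ and pull back $I$.

\medskip

Consider the function
$$
e=1+\eps\,\frac at+\frac{\eps^2}2\,\frac{a^2}{t^2}
$$
on $(U\cap V)\times\Spec\Lambda$. Since $\eps^4=0$, it satisfies $e(\eps)e(-\eps)=1$. Let $M$ be the invertible subsheaf of $\kk(C)\otimes\Lambda$ generated by $1$ on $U$ and by $(te)^{-1}$ on $V$. It is the tensor product of $\OO_C(D)\cong L$ with the line bundle whose transition function is $e$. The substitution $\eps\mapsto-\eps$ inverts the second factor, so $M$ defines an odd arc $\gamma$. The tangent vector of $\gamma$ is, up to a sign convention, the class $\delta(a)$ of the cocycle $a/t$. The sign does not affect membership in a cone.

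\medskip

The global sections of $M(D)$ are the $f\in\OO_C(U)\otimes\Lambda$ for which $t^2ef$ is regular on $V$. Restriction to $D$ is the map
$$
r\colon H^0(M(D))\longrightarrow A\otimes\Lambda,\qquad r(f)=t^2ef\bmod t .
$$
As $H^1(C,L^2)=0$, Lemma \ref{lift} applies to $M(D)$. In particular $H^1(M(D))=0$, so the sequence $0\to M\to M(D)\to M(D)|_D\to0$ identifies the cokernel of $r$ with $H^1(M)$.

Now multiply the basis $t^{-2},t^{-1},1$ of $H^0(C,\OO_C(2D))$ by $t^2e$:
\begin{align*}
t^2e\cdot t^{-2}&\equiv1&&\pmod{\eps},\\
t^2e\cdot t^{-1}&\equiv t+\eps a&&\pmod{\eps^2},\\
t^2e\cdot1&\equiv t^2+\eps at+\tfrac12\eps^2a^2&&\pmod{\eps^3}.
\end{align*}
The right-hand sides are regular on $V$. Hence, for $j=0,1,2$, the function $t^{j-2}$ is a global section of $M(D)/\eps^{j+1}M(D)$. By Lemma \ref{lift} it lifts to a section $s_j$ of $M(D)$, and $s_0,s_1,s_2$ generate $H^0(M(D))$. Their images under $r$ are therefore the columns of a presentation \eqref{presentation}. Reducing the three congruences modulo $t$, we find
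$$
r(s_0)=1+O(\eps),\qquad r(s_1)=\eps a+O(\eps^2),\qquad r(s_2)=\tfrac12\eps^2a^2+O(\eps^3).
$$
The $3\times3$ minors of this presentation are the coordinates of
\begin{equation}\label{determinant}
r(s_0)\wedge r(s_1)\wedge r(s_2)=\tfrac12\,\eps^3\,(1\wedge a\wedge a^2),
\end{equation}
all other terms being divisible by $\eps^4=0$. Thus $\gamma^*(I)=0$ if and only if $1\wedge a\wedge a^2=0$. By Lemma \ref{odd}, this is \eqref{goal}.

\medskip

It remains to count. A general $D$ is reduced by Lemma \ref{pencil}, and then $A=\kk^d$. For a decomposition $D=D_1+D_2$ with both parts nonzero, there is a nonconstant $a$ which is constant on $D_1$ and on $D_2$, and it is unique up to scaling and adding constants. By Lemma \ref{spans}, $\overline{D_1}\cap\overline{D_2}$ is the single point $[\delta(a)]$. This point determines the unordered pair $\{D_1,D_2\}$, as the level sets of $a$. The number of such pairs is $(2^d-2)/2=2^{d-1}-1$.
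\end{proof}

\begin{remark}
The same computation gives the scheme structure. Let $B$ be the ring of polynomial functions on $A$, replace $\Lambda$ by $B[\eps]/(\eps^4)$, and take for $a$ the universal element of $A\otimes B$. Lemma \ref{lift} and its proof hold with coefficients in $B$. Comparing \eqref{determinant} with the formula $\gamma^*F=F_2(b)\eps^2+F_3(b)\eps^3$, we see that the forms $F_2\circ\delta$ vanish, and that the forms $F_3\circ\delta$ generate the same ideal as the coordinates of $1\wedge a\wedge a^2$.
\end{remark}

\begin{example}
Let $g=4$ and let $D=p_1+p_2+p_3$ be reduced. For $a=(a_1,a_2,a_3)\in\kk^3$, the cubic $1\wedge a\wedge a^2$ is the Vandermonde determinant
$$
(a_2-a_1)(a_3-a_1)(a_3-a_2).
$$
By Lemma \ref{spans}, its zeros on the line $\overline D$ are $p_3$, $p_2$ and $p_1$. This agrees with Kempf's theorem \cite{Kem86} that in genus $4$ the projectivized osculating cone is the canonical curve.
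\end{example}

\begin{thebibliography}{ACGH85}

\bibitem[ACGH85]{ACGH}
E.~Arbarello, M.~Cornalba, P.~A. Griffiths, and J.~Harris.
\newblock {\em Geometry of algebraic curves. Vol. I}.
\newblock Grundlehren der Mathematischen Wissenschaften 267. Springer, New York, 1985.

\bibitem[Eis95]{Eis}
D.~Eisenbud.
\newblock {\em Commutative algebra with a view toward algebraic geometry}.
\newblock Graduate Texts in Mathematics 150. Springer, New York, 1995.

\bibitem[HM14]{HM}
M.~Hoff and U.~Mayer.
\newblock The osculating cone to special Brill-Noether loci.
\newblock arXiv:1404.7316, 2014.

\bibitem[Hof16]{Hof}
M.~Hoff.
\newblock {\em Osculating cones to Brill--Noether loci for line and vector bundles on curves and relative canonical resolutions of curves}.
\newblock Dissertation, Universit\"at des Saarlandes, 2016.

\bibitem[Kem73]{Kem73}
G.~R. Kempf.
\newblock On the geometry of a theorem of Riemann.
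\newblock {\em Ann. of Math. (2)}, 98:178--185, 1973.

\bibitem[Kem83]{Kem83}
G.~R. Kempf.
\newblock {\em Abelian integrals}.
\newblock Monograf\'ias del Instituto de Matem\'aticas 13. Universidad Nacional Aut\'onoma de M\'exico, 1983.

\bibitem[Kem86]{Kem86}
G.~R. Kempf.
\newblock The equations defining a curve of genus $4$.
\newblock {\em Proc. Amer. Math. Soc.}, 97(2):219--225, 1986.

\bibitem[KS88]{KS88}
G.~R. Kempf and F.-O. Schreyer.
\newblock A Torelli theorem for osculating cones to the theta divisor.
\newblock {\em Compositio Math.}, 67(3):343--353, 1988.

\bibitem[May13]{May}
U.~Mayer.
\newblock {\em Osculating cones to Brill-Noether loci}.
\newblock Master's thesis, Saarland University, 2013.

\bibitem[O'D16]{OD}
E.~M. O'Dorney.
\newblock A remarkable identity in class numbers of cubic rings.
\newblock arXiv:1608.00166, 2016.

\end{thebibliography}

\end{document}
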